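\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tb}{\mathrm{tb}}

\begin{document}

\title{Overtwisted discs bounded by one-strand braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda, Kazez and Mati\'c proved that the contact structure of an open book is overtwisted whenever the monodromy fails to be right-veering. We give a short proof. A single arc in the universal cover of the page gives a Legendrian closed braid with one strand, and this braid is an unknot with Thurston-Bennequin number zero.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{hkm}, Honda, Kazez and Mati\'c extended Goodman's sobering arc criterion \cite{go} as follows: an open book $(S,\phi)$ supports an overtwisted contact structure as soon as $\phi$ moves some arc $\alpha$ to its left. Their proof uses convex surfaces and bypasses. Yamamoto \cite{ya} gave a second proof using positive stabilizations, and Ito and Kawamuro \cite{ik2} gave a third using open book foliations. All three proofs depend on an induction, with several cases, that disposes of the intersections between $\alpha$ and $\phi(\alpha)$.

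In this note we give a proof in which these intersections play no role. We look for the boundary of an overtwisted disc among the closed braids with one strand. Such a braid is the graph of a path in $S$. It is embedded however often the path crosses itself, and a homotopy of the path is an isotopy of the braid. We may therefore choose the path, and compute the knot type and framing of its graph, in the universal cover of $S$. There $\alpha$ and $\phi(\alpha)$ are just two chords of a disc.

We first prove the theorem, working directly with a Thurston-Winkelnkemper contact form. We then describe how the resulting disc meets the pages and look at the simplest example.

\section{Legendrian unknots in non-right-veering open books}

Let $S$ be a compact connected oriented surface with nonempty boundary, and let $\phi$ be a diffeomorphism of $S$ that is the identity near $\partial S$. Attach to $S$ a collar $C=[1,2]\times\partial S$ with coordinates $(s,\theta)$, along $s=1$. Extend $\phi$ by the identity to $\widehat S=S\cup C$. The manifold of the open book $(S,\phi)$ is
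\[
M=\widehat S\times[0,T]\,/\sim
\]
with the product orientation. Here $(x,T)\sim(\phi(x),0)$, and for $x\in\partial\widehat S$ the circle $\{x\}\times[0,T]$ is collapsed to a point of the binding. Around the binding, $r=\sqrt{2-s}$ and $2\pi t/T$ are polar coordinates. The open book does not depend on the number $T>0$, which we will choose at the end of the proof.

A contact structure is {\em supported} by $(S,\phi)$ if it has a positive contact form $\Lambda$ with $d\Lambda>0$ on the pages and $\Lambda>0$ on the binding. Any two supported contact structures are isotopic \cite{gi}, so we are free to work with a convenient one.

\begin{definition}
An {\em overtwisted disc} is an embedded disc with Legendrian boundary, such that the contact framing of the boundary agrees with the framing given by the disc. Thus a contact structure is {\em overtwisted} if it contains a Legendrian unknot with $\tb=0$.
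\end{definition}

This is equivalent to the other usual definitions of overtwistedness \cite[\S\S4.5--4.6]{ge}. For instance, \cite{ik2} asks that the boundary be a limit cycle of the characteristic foliation. To obtain this, isotope the disc to agree with the annulus $\{y=z\geq 0\}$ in a standard neighborhood $(S^1\times\mathbb R^2,\,dz-y\,dx)$ of its boundary.

Properly embedded arcs will be smooth, oriented and transverse to the boundary.

\begin{definition}\cite[\S2]{hkm}
Let $\alpha,\beta$ be properly embedded arcs in $S$ starting at $n\in\partial S$. Lift them to arcs $\tilde\alpha,\tilde\beta$ in the universal cover $\widetilde S$ starting at one point $\tilde n$. We say that $\beta$ is {\em strictly to the left} of $\alpha$ if $\tilde\beta$ ends in the left-hand component of $\widetilde S\setminus\tilde\alpha$. The monodromy $\phi$ is {\em right-veering} if there is no arc $\alpha$ with $\phi(\alpha)$ strictly to the left of $\alpha$.
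\end{definition}

Equivalently, one may put the two arcs in minimal position and compare their directions at $n$, as is done in \cite{ik2}; see \cite[\S2]{hkm}.

\begin{theorem}[{\cite[Theorem 1.1]{hkm}, \cite[Theorem 2.4]{ik2}}]\label{thm:main}
The contact structure supported by $(S,\phi)$ is overtwisted whenever $\phi$ is not right-veering.
\end{theorem}

\begin{proof}
Let $\alpha$ be an arc from $n$ to $p$ such that $\beta=\phi(\alpha)$ is strictly to the left of $\alpha$.

\medskip\noindent
{\bf Step 1: a $1$-form on the page.}
Write $S$ as a polygon $P$ with bands attached. Each band is a square $[-1,1]^2$ with oriented coordinates $(u,v)$, glued to $P$ along the sides $v=\pm1$. There is a $1$-form $\lambda$ on $S$ such that
\begin{equation}\label{eq:lambda}
d\lambda>0,\qquad \lambda>0\ \text{ along }\partial S,\qquad \lambda>0\ \text{ along every side of }\partial P,
\end{equation}
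where $\partial S$ and $\partial P$ have their boundary orientations.

This is the usual Liouville form of a handle decomposition \cite{we}, and we recall its construction. On each band the form $2u\,dv+v\,du$ has the properties \eqref{eq:lambda}. Extend it to a form $\lambda'$ on $S$ with $\lambda'>0$ along $\partial S$ and $d\lambda'>0$ near $\partial S$. Since $\int_Pd\lambda'=\int_{\partial P}\lambda'>0$, there is a positive area form $\omega$ on $P$ that equals $d\lambda'$ near $\partial P$ and has the same integral. Then $\omega-d\lambda'=d\nu$ with $\nu$ compactly supported in the interior of $P$, and we take $\lambda=\lambda'+\nu$.

Choose the collar coordinates, using the Liouville flow, so that $\lambda=s\,d\theta$ near $\partial S$. Extend $\lambda$ over $C$ by the same formula.

\medskip\noindent
{\bf Step 2: a closed curve on the page.}
The cover $\widetilde S$ consists of copies of $P$ joined by bands in the pattern of a tree. A large finite subtree gives a disc $Q\subset\widetilde S$ containing a neighborhood of $\tilde\alpha\cup\tilde\beta$. The boundary of $Q$ consists of segments of $\partial\widetilde S$ and sides of copies of $P$. By \eqref{eq:lambda} the lift of $\lambda$ is positive along $\partial Q$, and this remains true when we slightly round the corners of $Q$.

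Let $\tilde c$ be the arc of $\partial Q$ that runs clockwise, that is, against the boundary orientation, from the end of $\tilde\beta$ to the end of $\tilde\alpha$. See Figure~\ref{fig:Q}. Because $\beta$ is strictly to the left of $\alpha$, the two ends are distinct and
\begin{equation}\label{eq:miss}
\tilde n\notin\tilde c.
\end{equation}
The projection $c$ of $\tilde c$ to $S$ is a smooth immersed closed curve based at $p$. It runs along $\partial S$ at its beginning and at its end, and its velocity satisfies
\begin{equation}\label{eq:neg}
\lambda(c')<0\quad\text{everywhere.}
\end{equation}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[>=stealth]
\draw (0,0) circle (1.8);
\foreach \a in {125,100,75} \draw[gray] (-90:1.8)--(\a:1.8);
\draw[thick] (-90:1.8)--(150:1.8) node[midway,left]{$\tilde\beta$};
\draw[thick] (-90:1.8)--(50:1.8) node[midway,right]{$\tilde\alpha$};
\draw[very thick,->] (150:1.8) arc (150:50:1.8);
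\fill (-90:1.8) circle (1.5pt) node[below]{$\tilde n$};
\node at (100:2.1) {$\tilde c$};
\node at (-20:2.2) {$Q$};
\end{tikzpicture}
\caption{The arc $\tilde c$ and the chords joining it to $\tilde n$.}\label{fig:Q}
\end{center}
\end{figure}

\medskip\noindent
{\bf Step 3: the graph of $c$, framed by $c'$, is a zero-framed unknot.}
Let $w(t)$, $0\le t\le T$, be a path of nonzero tangent vectors based at interior points $x(t)$ of $\widehat S$. Call $w$ {\em closed} if $d\phi(w(T))=w(0)$. In this case the graph $\{(x(t),t)\}\subset M$ is a knot, since it meets each page once, and the vectors $w(t)$, tangent to the pages, frame it. Closed paths are the sections of a fiber bundle over the circle, so they and their homotopies can be smoothed. A homotopy through closed paths thus gives an isotopy of framed knots.

Let $e$ be the vector $\partial_\theta$ at $n$. The graph of the constant path $e$ bounds the meridian disc of the binding swept out by the segment $[1,2]\times\{n\}\subset C$, and $e$ is transverse to this disc. So it suffices to homotope the closed path $c'$ to $e$.

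Identify $Q$ with a round disc. Isotope $\tilde\beta$ to a straight chord keeping its endpoints fixed, move the end of the chord along $\tilde c$, and then isotope the last chord to $\tilde\alpha$. By \eqref{eq:miss} this is a family of properly embedded arcs starting at $\tilde n$. Along each arc choose a transverse vector field that points to the right, equals the lift of $e$ at the start, and equals $\tilde c\,'$ at the end. Such fields form a nonempty convex set, so we can choose them continuously and prescribe them on the first and last arcs. On $\tilde\alpha$ take any such field, and let $w\colon[0,1]\to TS$ be its projection. On $\tilde\beta$ take the lift of $d\phi\circ w$.

Projecting the family to $S$ gives a square of nonzero tangent vectors. Its four sides are $d\phi\circ w$, $c'$, $w$ and the constant path $e$. Hence $c'$ is homotopic, with fixed endpoints, to $(d\phi\circ w)^{-1}*w$, the reverse of $d\phi\circ w$ followed by $w$. Finally, the paths
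\[
\bigl(d\phi\circ w|_{[0,a]}\bigr)^{-1}*w|_{[0,a]},\qquad 0\le a\le1,
\]
run from $d\phi(w(a))$ to $w(a)$, so they are all closed. For $a=0$ we get the constant path $e$, as required.

\medskip\noindent
{\bf Step 4: making the graph Legendrian.}
Fix a smooth function $h$ on $\widehat S$ that equals $1$ on $S$, is a nonincreasing function of $s$ on $C$, and equals $2-s$ near $s=2$.

Let $\sigma\subset\partial S$ be a short final segment of $c$. Push it into the collar: replace it by a graph $s=g(\theta)$ over $\sigma$, where $1\le g<2$, $g=1$ near the ends of $\sigma$, and $g=2-\varepsilon$ on its middle third. We still call the curve $c$. This regular homotopy preserves \eqref{eq:neg} and the conclusion of Step 3. By \eqref{eq:neg} we can parametrize $c$ so that
\begin{equation}\label{eq:leg}
\lambda(c'(t))=-h(c(t)).
\end{equation}
Define $T$ by letting $[0,T]$ be the parameter interval, and let $[T_0,T]$ correspond to the pushed segment. Then
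\[
T-T_0=\int_\sigma\frac{g}{h(g)}\,|d\theta|\longrightarrow\infty\qquad\text{as }\varepsilon\to0 .
\]
Choose a smooth function $\mu(t)$ that equals $0$ on $[0,T_0]$, equals $1$ near $T$, and satisfies $0\le\mu'\le 2/(T-T_0)$. Following Thurston and Winkelnkemper \cite{tw}, put
\[
\lambda_t=(1-\mu(t))\,\lambda+\mu(t)\,\phi^*\lambda,\qquad \Lambda=\lambda_t+h\,dt .
\]
The form $\Lambda$ respects the gluing and equals $(2-r^2)\,d\theta+r^2dt$ near the binding, so it is smooth on $M$. Writing $d\lambda_t$ for the differential along $S$, we have
\[
\Lambda\wedge d\Lambda=
\begin{cases}
(d\lambda_t-\mu'\,\lambda\wedge\phi^*\lambda)\wedge dt&\text{over }S,\\
(h-sh')\,ds\wedge d\theta\wedge dt&\text{over }C.
\end{cases}
\]
The second expression is positive. So is the first for small $\varepsilon$, because $d\lambda_t$ is a convex combination of two fixed positive area forms and $\mu'$ is uniformly small. Moreover $d\Lambda>0$ on the pages and $\Lambda>0$ on the binding. Thus $\xi=\ker\Lambda$ is supported by $(S,\phi)$.

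Let $L$ be the graph of $c$. At the point $c(t)$ we have $\lambda_t=\lambda$. Indeed, if $t\le T_0$ then $\mu(t)=0$, and if $t\ge T_0$ then $c(t)$ lies in $C$, where $\phi$ is the identity. Therefore \eqref{eq:leg} gives
\[
\Lambda(c'+\partial_t)=0,\qquad \Lambda(c')=-h\neq0 .
\]
The first equation says that $L$ is Legendrian. The second says that $c'$ is transverse to $\xi$, so it defines the contact framing of $L$. By Step 3, $L$ is an unknot with $\tb(L)=0$.
\end{proof}

\begin{remark}
The proofs in \cite{hkm} and \cite{ik2} both need \cite[Lemma 5.2]{hkm}, which joins $\phi(\alpha)$ to $\alpha$ by a sequence of embedded arcs in $S$, each to the right of the previous one and with interior disjoint from it. In \cite{hkm} a bypass is rotated along this sequence. In \cite{ik2} the sequence gives a transverse overtwisted disc, which a theorem of \cite{ik1} converts to an overtwisted disc. Yamamoto \cite{ya} also ends with a Legendrian unknot with $\tb=0$. His unknot lies on a page, and to find it he removes the interior intersections of $\alpha$ and $\phi(\alpha)$ by several kinds of stabilization.

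In the proof above, the chords of $Q$ replace these inductions. Their projections to $S$ need not be embedded or disjoint, since they are used only to define a homotopy. The forms $\lambda$ and $\Lambda$ are standard, and the description of right-veering in the universal cover is from \cite{hkm}. Legendrian lifts of curves on a surface are also a familiar tool, for instance in Giroux's work on circle bundles \cite{gi-circle}.
\end{remark}

\section{The overtwisted disc and the pages}

The isotopy in Step 3 moves each point of $L$ within the interior of its page. It therefore extends to an ambient isotopy that preserves every page and fixes a neighborhood of the binding. Carrying the meridian disc along, we see that $L$ bounds an overtwisted disc for $\xi$ that meets the binding in one point and each page in one arc.

Overtwisted discs that meet the binding once were found by Baker and Onaran \cite{bo} for negative stabilizations. Brand, Gay and Licata \cite{bgl} construct overtwisted discs transverse to the pages when the open book has a Morse diagram with a left-veering handle.

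\begin{example}[The negative Hopf band]
Let $S$ be an annulus, let $\phi$ be the left-handed Dehn twist, and let $\alpha$ join the two boundary circles. Then $\widetilde S$ is a strip, and the curve $c$ of Step 2 goes once backwards around the boundary circle containing $p$. The knot $L$ lies near the corresponding binding component. It winds once around that component and once backwards along it. Step 3 identifies $L$ with a meridian of the other binding component.
\end{example}

\begin{remark}
If $\phi(\alpha)$ is strictly to the right of $\alpha$, then Steps 1, 2 and 4 still produce a Legendrian knot, but \eqref{eq:miss} fails: the clockwise arc $\tilde c$ passes through $\tilde n$. The path $c'$ then differs from $(d\phi\circ w)^{-1}*w$ by one full clockwise turn of the vector, and $L$ is an unknot with $\tb=-1$.
\end{remark}

\end{document}
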